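\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}[section]

\newcommand{\gmr}{MR$(G,\mathbb{R})$\xspace}
\newcommand{\imr}{MR$(G,\mathbb{R}_{\ge 0})$\xspace}
\newcommand{\lcut}{\textsf{LB-CUT}\xspace}
\newcommand{\opt}{\mathit{OPT}}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\stp}{stop}
\newcommand{\myparagraph}[1]{\bigskip\noindent\textbf{#1}}

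\title{Subpolynomial Approximation for Metric Repair\\ on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graph metric repair asks for the fewest edge weights that must be changed so that no edge is longer than a path between its endpoints. The problem is NP-hard even on planar graphs with bounded weights. Its known approximation ratios depend on parameters that can be polynomial in the number $n$ of vertices, and its hitting set relaxation has a polynomial integrality gap already on series-parallel graphs.

We give the first subpolynomial approximation for planar graphs. For integer weights at most $W$, we obtain an $O(n^{\varepsilon}\log W)$-approximation in polynomial time for every fixed $\varepsilon>0$, and an $O(\log^6 n\log W)$-approximation in time $n^{O(\log n)}$. The algorithm is deterministic, handles both the general and the increase only problem, and returns an exact metric. For arbitrary weights, $\log W$ is replaced by the number of binary scales on which cycles are broken. The method also applies to length bounded cut in planar graphs, where it improves the approximation ratio from $O(\sqrt n)$ to $O(n^{\varepsilon})$ in polynomial time and to $O(\log^4 n)$ in quasi-polynomial time.
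\end{abstract}

\section{Introduction}

Measured distances often violate the triangle inequality, while the algorithms that consume them rely on it. Gilbert and Jain~\cite{GJ} and Fan, Raichel and Van Buskirk~\cite{FRV} proposed to restore the inequality by changing as few distances as possible. When all pairwise distances are given, Cohen-Addad et al.~\cite{CFLM} obtained an $O(\log n)$-approximation. Fan, Gilbert, Raichel, Sonthalia and Van Buskirk~\cite{FGRSV} introduced the version in which only some distances are given:
\begin{quote}
Given a graph with positive edge weights, change as few weights as possible so that every edge becomes a shortest path between its endpoints.
\end{quote}
They showed that this is the problem of hitting all \emph{broken} cycles, those in which one edge outweighs the rest, and that it contains multicut and length bounded cut (\lcut). They gave approximation ratios of $L+1$ and $O(\kappa\log n)$, where $L+1$ is the largest number of edges in a broken cycle and $\kappa$ is the number of distinct amounts by which cycles are broken. Both parameters can be polynomial in $n$, and their paper ends by asking whether the dependence on $\kappa$ can be reduced or removed.

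Etgar, Gilbert and Tucker-Foltz~\cite{EGT} recently asked which properties of the graph make the problem tractable. They gave a pseudo-polynomial algorithm for bounded treewidth, and proved NP-hardness for planar graphs with weights bounded by a constant. We know of no earlier approximation algorithm for metric repair that benefits from planarity. Even for planar \lcut, the best ratio we are aware of is the bound $O(\sqrt{|E|})=O(\sqrt n)$ of Baier et al.~\cite{Baier}. Kolman~\cite{Kolman} solves planar \lcut exactly, in time exponential in the length bound.

One obstacle is that the hitting set relaxation is weak in the plane, as the following variant of an example from~\cite{Baier} shows. Take a path of $2k$ unit edges, give each of them $k$ disjoint detours of two unit edges, and join the ends of the path by an edge of weight $3k$. Every broken cycle uses more than $k$ edges of the path, so there is a fractional solution of size $2$. An increase only repair needs at least $k=\Omega(\sqrt n)$ edges.

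\myparagraph{Contributions and Results:}
Let $\sigma$ be the number of intervals $[2^i,2^{i+1})$ that contain the amount by which some cycle is broken. Then $\sigma\le\kappa$, and $\sigma\le 1+\log_2W$ for integer weights at most $W$.
\begin{itemize}[nosep]
\item For planar graphs and every integer $1\le d\le\log_2 n$, we approximate general and increase only metric repair within $O(\sigma d^2n^{1/d}\log^4 n)$ in time $n^{O(d)}$ (Theorem~\ref{thm:main}). For polynomially bounded integer weights, the ratio is $O(n^\varepsilon)$ in polynomial time and $O(\log^7 n)$ in quasi-polynomial time. Neither $L$ nor $\kappa$ appears in these two bounds.
\item For planar \lcut with arbitrary terminals, we obtain ratio $O(n^\varepsilon)$ in polynomial time and $O(\log^4 n)$ in quasi-polynomial time, without relaxing the length bound (Theorem~\ref{thm:lbcut}).
\item We show that the most broken cycles of a planar graph fall into clusters, and that each cluster is a single source-sink flow problem, however many heavy edges it involves (Section~\ref{sec:dual}). Clusters may share the edges of an optimal solution. Still, among any $K$ clusters, one can be improved using only $O(\opt/K)$ edges (Section~\ref{sec:share}).
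\item We give a bicriteria algorithm for buying arcs to increase a maximum flow. It is competitive against every solution whose flow has planar support (Section~\ref{sec:buy}).
\end{itemize}

\medskip
Several of our tools have precedents. Treating the most broken cycles first is the strategy of~\cite{FGRSV}. In the planar dual, our problem is a form of capacitated network design~\cite{CFLP}, and we uncross cuts as is customary in network design~\cite{WGMV}. The description of planar flows by face labels goes back to Hassin~\cite{Hassin}, and Erickson~\cite{Erickson} uses the covering space of Section~\ref{sec:lbcut}. Our flow algorithm combines recursive greedy~\cite{CCC,CP} with exponential weights~\cite{AAFPW}. Bamas, Li and Rohwedder~\cite{BLR} obtain a similar trade-off between time and violation for general dynamic programs with packing constraints, using linear programming. The pairing of flows in Section~\ref{sec:share} is in the spirit of spider decompositions~\cite{KR,CK}.

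\section{Preliminaries}

\subsection{Notation and problem definition}

The input is a simple planar graph $G=(V,E,w)$ with $n$ vertices and positive rational weights. We assume that $G$ is connected, since joining components by bridges creates no cycles. Running times omit a factor polynomial in the bit length of the input.

A cycle $C$ is \textbf{broken} if it has an edge $h$ with $w(h)>w(C\setminus h)$. Then $h$ is its \textbf{heavy} edge, the others are \textbf{light}, and $\delta(C)=w(h)-w(C\setminus h)$ is its \textbf{deficit}. Thus $\sigma$ is the number of distinct values of $\lfloor\log_2\delta(C)\rfloor$. An edge set is a \textbf{regular cover} if it meets every broken cycle, and a \textbf{light cover} if it meets every broken cycle in a light edge.

\begin{problem}
In \gmr, we must change the weights of as few edges as possible so that no cycle is broken. In \imr, weights may only be increased. The minimum number of changed edges is denoted $\opt$.
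\end{problem}

A \textbf{network} is a directed graph with a source, a sink, and capacities $\capa(a)\in[0,\infty]$, in which some arcs are \textbf{buyable}. Buying an arc makes its capacity infinite. A source-sink flow has \textbf{cost at most $k$} if it respects the capacities after at most $k$ arcs are bought. It is \textbf{planar} if the arcs on which it is positive form a planar graph. The network itself need not be planar.

For a vertex set $S$ of an undirected graph, $\partial S$ is the set of edges with exactly one end in $S$. Let $c(S)$ be the weight of $\partial S$ plus $\mu|S|$, for edge weights in $[0,\infty]$ and $\mu\ge0$. Checking each edge and vertex gives
\begin{align}
c(A)+c(B)&\ge c(A\cap B)+c(A\cup B),\label{eq:sub}\\
c(A)+c(B)&\ge c(A\setminus B)+c(B\setminus A)+2\mu|A\cap B|.\label{eq:posi}
\end{align}

\subsection{Previous results}

The only result on metric repair that we use is the following characterization.

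\begin{theorem}[\cite{FGRSV}]\label{thm:cover}
A set of edges contains the support of a solution to \gmr if and only if it is a regular cover. The same holds for \imr and light covers. Given a cover, the procedure \textsc{Verifier} of~\cite{FGRSV} finds the new weights in $O(n^3)$ time.
\end{theorem}

We also use Brouwer's fixed point theorem, max-flow min-cut, and two further classical facts.

\begin{theorem}[Gale~\cite{Gale}]\label{thm:gale}
Let the vertices of a capacitated directed graph have real supplies that sum to zero. A flow with these net outflows exists if and only if the supply of every vertex set is at most the capacity of the arcs leaving it.
\end{theorem}

\begin{proposition}[Planar duality]\label{prop:dual}
In a connected plane multigraph, every cycle is a cut of the dual, and every cut of the dual is an edge-disjoint union of cycles. For every circulation with values in an abelian group, the faces can be labeled so that the value on each arc is the label on its left minus the label on its right.
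\end{proposition}

\section{Transitioning to the Planar Dual}\label{sec:dual}

In this section we restate metric repair in terms of cuts, group the worst cuts into clusters, and turn each cluster into a network.

\subsection{Broken cycles as cuts}

An edge can be heavy in one cycle and light in another, so we first separate the two roles. Let $H$ be the plane multigraph in which each edge of $G$ is replaced by two parallel copies of the same weight, a \textbf{supply} edge and a \textbf{demand} edge. A cycle of $H$ is \textbf{violated} if it has exactly one demand edge, and this edge outweighs the rest of the cycle. The violated cycles are exactly the broken cycles of $G$, with the demand copy of the heavy edge and the supply copies of the light edges.

For \gmr all edges of $H$ are \textbf{removable}, and for \imr only the supply edges are. By Theorem~\ref{thm:cover}, it suffices to find a small set of removable edges that meets all violated cycles. For the analysis we fix such a set $F$ with $|F|\le2\,\opt$.

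Take the dual of $H$, and replace each of its vertices by a path with one vertex for each incident edge end, in the order given by the embedding. Call the result $D$ and its vertex set $U$. Then $D$ is planar, has maximum degree at most $3$, and has $N=|U|=4|E|=\Theta(n)$ vertices. We identify the edges of $H$ with their duals, which form a perfect matching of $D$. The edges of the new paths are called \textbf{frozen}. Whenever our algorithm adds an edge to its solution, that edge is frozen as well.

Let $a=(u,v)$ be an orientation of a demand edge in $D$. A set $S\subseteq U$ is an \textbf{$a$-set} if $u\in S$, $v\notin S$, and $\partial S$ contains no frozen edge and no other demand edge. It is \textbf{admissible} if it is an $a$-set for some $a$. Its deficit is then $\delta(S)=w(a)-b(S)$, where $b(S)$ is the weight of the supply edges in $\partial S$. For any $\mu\ge0$, minimizing $b(S)+\mu|S|$ over all $a$-sets is a minimum cut problem.

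\begin{lemma}\label{lem:cuts}
Every violated cycle without frozen edges equals $\partial S$ for an admissible set $S$ of the same deficit. Conversely, if $S$ is admissible and $\delta(S)>0$, then $\partial S$ contains a violated cycle of deficit at least $\delta(S)$. In particular, $\partial S$ contains an edge of $F$.
\end{lemma}
\begin{proof}
The cuts of $D$ that avoid the edges of the new paths are the cuts of the dual of $H$. Now apply Proposition~\ref{prop:dual}. For the converse, decompose $\partial S$ into cycles of $H$ and take the one through the demand edge.
\end{proof}

\subsection{Structural results}\label{sec:clusters}

Sets of nearly maximum deficit can overlap in complicated ways. Our first key insight removes this difficulty.
\begin{enumerate}[label=(\roman*),series=insights]
\item If we subtract from the deficit a penalty that grows like $\log|S|$, then any two nearly optimal sets are either almost equal or almost disjoint.
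\end{enumerate}

Fix $\Delta>0$, which in the algorithm will be an upper bound on all deficits. Put
\[
J=\lfloor\log_{1.1}N\rfloor,\qquad \lambda=\frac{\Delta}{4(J+11)},\qquad \tau=\frac{\lambda}{20},
\]
and define the penalty
\[
p(x)=\min_{j\in\mathbb Z}p_j(x),\qquad\text{where } p_j(x)=\lambda\Bigl(j+\frac{10x}{1.1^{j}}\Bigr).
\]
Writing $y=x/1.1^j$, we have
\begin{equation}\label{eq:steps}
p_j(x)-p_{j-1}(x)=\lambda(1-y),\qquad p_j(x)-p_{j+1}(x)=\lambda(y/1.1-1).
\end{equation}
Hence for $1\le x\le N$ the minimum is attained at $j=\lfloor\log_{1.1}x\rfloor\in\{0,\dots,J\}$, and $0<p(x)\le\Delta/4$.

For the rest of Section~\ref{sec:dual}, fix the frozen edges, an index $j\in\{0,\dots,J\}$, and a number $\Phi$ with
\begin{equation}\label{eq:Phi}
\Phi>\Delta/2\qquad\text{and}\qquad\delta(S)-p(|S|)\le\Phi\ \text{ for all admissible }S.
\end{equation}
Let $\ell=1.1^j$, $\mu=10\lambda/\ell$ and $c(S)=b(S)+\mu|S|$. The \textbf{slack} of an $a$-set $S$ is
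\[
\slk(S)=\Phi-\delta(S)+p_j(|S|)=c(S)-\theta_a,\qquad\text{where }\theta_a=w(a)-\Phi-\lambda j.
\]
Slacks are nonnegative, and $\theta_a$ does not depend on the orientation of $a$. An admissible set is \textbf{tight} if its slack is at most $\tau$. By \eqref{eq:Phi}, $\slk(S)$ is at least both differences in \eqref{eq:steps} at $x=|S|$. Therefore
\begin{equation}\label{eq:size}
\slk(S)\le2\tau\quad\Longrightarrow\quad 0.9\,\ell\le|S|\le1.21\,\ell.
\end{equation}

Let $A$ be an $a$-set and $B$ an $a'$-set. If $a$ and $a'$ come from different edges, then $a$ has both ends inside $B$ or both ends outside $B$, and likewise for $a'$ and $A$. We call $A$ and $B$ \textbf{aligned} in three cases: if $a=a'$, if $a$ is inside $B$ and $a'$ is outside $A$, or if $a$ is outside $B$ and $a'$ is inside $A$.

\begin{lemma}\label{lem:clusters}
Two tight sets $A,B$ are aligned if and only if $|A\cap B|>\ell/2$. This is an equivalence relation on tight sets, whose classes we call \textbf{clusters}. If $A$ and $B$ lie in different clusters and $\slk(A)+\slk(B)\le\tau$, then $A\setminus B$ lies in the cluster of $A$, $B\setminus A$ lies in the cluster of $B$, and
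\[
\slk(A\setminus B)+\slk(B\setminus A)\le\slk(A)+\slk(B).
\]
\end{lemma}
\begin{proof}
If $A$ and $B$ are aligned, then one of $A\cap B$, $A\cup B$ is an $a$-set and the other is an $a'$-set. By \eqref{eq:sub}, their slacks sum to at most $\slk(A)+\slk(B)\le2\tau$. So $|A\cap B|\ge0.9\ell$ by \eqref{eq:size}.

Otherwise $a'$ is the reverse of $a$, or each edge is inside the other set, or each is outside the other set. In all three cases $A\setminus B$ and $B\setminus A$ are admissible, with one cutting the edge of $a$ and the other cutting the edge of $a'$. By \eqref{eq:posi}, their slacks sum to at most $\slk(A)+\slk(B)$. So both have size at least $0.9\ell$, and $|A\cap B|\le0.31\ell$. This proves the first claim.

If $A$ and $C$ are both aligned with $B$, then $|A\cap C|\ge(0.9+0.9-1.21)\ell>\ell/2$, which gives transitivity. Under the hypothesis of the last claim, $A\setminus B$ is tight and shares at least $0.9\ell$ vertices with $A$. The same holds for $B\setminus A$ and $B$.
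\end{proof}

All tight $a$-sets lie in one cluster, and if there are any, we say that $a$ belongs to this cluster. In that case let $S_a$ be an inclusion-minimal $a$-set among those of minimum slack. The sets $S_a$ are found by minimum cut computations, and they tell us which oriented edges belong to the same cluster. There are at most $N$ clusters.

\begin{lemma}\label{lem:chain}
The oriented edges of a cluster can be ordered as $a_i=(u_i,v_i)$, $1\le i\le k$, so that the sets $S_i=S_{a_i}$ satisfy $S_1\subset\dots\subset S_k$. Moreover, among the vertices $u_1,v_1,\dots,u_k,v_k$, every tight $a_i$-set contains exactly $u_1,v_1,\dots,u_{i-1},v_{i-1},u_i$.
\end{lemma}
\begin{proof}
Let $a\ne a'$ belong to the cluster. As $S_a$ and $S_{a'}$ are aligned, we may assume that $a$ is inside $S_{a'}$ and $a'$ is outside $S_a$. Then $S_a\cap S_{a'}$ is an $a$-set and $S_a\cup S_{a'}$ is an $a'$-set. By \eqref{eq:sub}, both have minimum slack, so minimality gives $S_a\subset S_{a'}$. Hence the sets form a chain, and for $i<i'$ the edge $a_i$ is inside $S_{i'}$ while $a_{i'}$ is outside $S_i$.

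A tight $a_i$-set $S$ is aligned with every $S_{i'}$. If $i'>i$, then $a_i$ is inside $S_{i'}$, so $a_{i'}$ is outside $S$. If $i'<i$, then $a_i$ is outside $S_{i'}$, so $a_{i'}$ is inside $S$.
\end{proof}

\subsection{Reducing a cluster to a flow problem}

The demand edges of a cluster may have very different weights. The next lemma shows that one residual network nevertheless serves all of them. A \emph{cut} of a network is a vertex set containing the source and not the sink, and its capacity is that of the arcs leaving it.

\begin{lemma}\label{lem:network}
For every cluster one can compute in polynomial time a network $R$, whose arcs are the two orientations of the edges of $D$, with source $u_1$ and sink $v_k$, such that:
\begin{enumerate}[nosep]
\item Every set $S$ of the cluster is a cut of $R$ of capacity at most $\slk(S)$.
\item Every cut of $R$ of capacity less than $\tau$ is an admissible set of positive deficit.
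\end{enumerate}
\end{lemma}
\begin{proof}
Define weights $\bar w$ on $D$ as follows. The edges $a_1,\dots,a_k$ get weight $0$. Frozen edges and all other demand edges get weight $\infty$. The remaining supply edges keep their weight. Let $\bar c(S)=\bar w(\partial S)+\mu|S|$, which agrees with $c$ on the cluster. Suppose that $\partial S$ contains $a_i$ and no other $a_{i'}$. Then $\bar c(S)=\infty$ or $S$ is admissible, so
\begin{equation}\label{eq:one}
\bar c(S)\ge\theta_{a_i}\ge\bar c(S_i)-\tau,\qquad\text{and}\qquad\bar c(S)\ge\bar c(S_i)\ \text{ if }u_i\in S.
\end{equation}

\textbf{Step 1: supplies.} We construct $q:U\to\mathbb R$, zero outside $\{u_1,v_1,\dots,v_{k-1},u_k\}$, such that:
\begin{enumerate}[nosep,label=(\alph*)]
\item $q(S_i)=\bar c(S_i)$ for $1\le i\le k$;
\item $\bar c(S)\ge q(S)$ whenever $v_k\notin S$;
\item $\bar c(S)\ge q(S)+\tau$ whenever $v_k\notin S$ and $S$ separates $v_i$ from $u_{i+1}$ for some $i$.
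\end{enumerate}
Put $S_0=\emptyset$ and $S_{k+1}=U$. For $0\le i\le k$, let $Z_i=S_{i+1}\setminus S_i$, and for $X\subseteq Z_i$ let $c_i(X)=\bar c(S_i\cup X)-\bar c(S_i)$. Note that $u_1\in Z_0$, that $v_i,u_{i+1}\in Z_i$ for $0<i<k$, and that $v_k\in Z_k$. Applying \eqref{eq:sub} to $S\cap S_{i+1}$ and $S_i$ and summing over $i$ gives
\begin{equation}\label{eq:layers}
\bar c(S)\ge\sum_{i=0}^k c_i(S\cap Z_i).
\end{equation}
We may therefore choose $q$ in each layer $Z_i$ separately.

Set $q(u_1)=\bar c(S_1)$. By \eqref{eq:one} and $\bar c\ge0$, we have $c_0(X)\ge q(X)$ for all $X\subseteq Z_0$. Also by \eqref{eq:one}, $c_k(X)\ge0=q(X)$ for all $X\subseteq Z_k\setminus\{v_k\}$.

Now let $0<i<k$. We require $q(v_i)+q(u_{i+1})=c_i(Z_i)$, which gives (a). By \eqref{eq:one}, this already implies $c_i(X)\ge q(X)$ when $X$ contains both or neither of $v_i,u_{i+1}$. Suppose next that, of these two vertices, $X$ contains only $v_i$ and $X'$ contains only $u_{i+1}$. Apply \eqref{eq:posi} to $S_i\cup X$ and $S_i\cup X'$. Of the edges $a_1,\dots,a_k$, the set $X\setminus X'$ cuts only $a_i$, and $X'\setminus X$ cuts only $a_{i+1}$. Also $2\mu|S_i|\ge18\lambda\ge4\tau$ by \eqref{eq:size}. So by \eqref{eq:one},
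\[
\bar c(S_i\cup X)+\bar c(S_i\cup X')\ge(\bar c(S_i)-\tau)+(\bar c(S_{i+1})-\tau)+4\tau.
\]
That is, $\min_X c_i(X)+\min_{X'}c_i(X')\ge c_i(Z_i)+2\tau$. Both minima are minimum cut problems. We can thus split $c_i(Z_i)$ so that $q(v_i)\le\min_Xc_i(X)-\tau$ and $q(u_{i+1})\le\min_{X'}c_i(X')-\tau$. Now (b) and (c) follow from \eqref{eq:layers}.

\textbf{Step 2: the network.} Give each edge of $D$ capacity $\bar w$ in both directions, and add an arc of capacity $\mu$ to $v_k$ from every other vertex. We claim that there is a flow with net outflow $q(x)$ at every $x\ne v_k$. By Theorem~\ref{thm:gale}, we must check that $-\bar w(\partial S)\le q(S)\le\bar c(S)$ whenever $v_k\notin S$. The upper bound is (b). For the lower bound, $q$ vanishes outside $S_k$, so
\[
-q(S)=q(S_k\setminus S)-q(S_k)\le\bar c(S_k\setminus S)-\bar c(S_k)\le\bar w(\partial S).
\]
Let $\zeta(x)\in[0,\mu]$ be the flow on the added arc at $x$. Discard the added arcs, and give each orientation of an edge of $D$ its residual capacity. For $v_k\notin S$, the residual capacity leaving $S$ is
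\begin{equation}\label{eq:rho}
\rho(S)=\bar w(\partial S)+\zeta(S)-q(S)\le\bar c(S)-q(S).
\end{equation}
Since $\rho\ge0$, (a) implies that $\rho(S_k)=0$ and that $\zeta=\mu$ on $S_k$. We obtain $R$ by raising the capacity of each arc $(v_i,u_i)$ to $\infty$.

\textbf{Step 3: the two properties.} Let $S$ be a tight $a_i$-set. By Lemma~\ref{lem:chain}, it is a cut, no arc $(v_{i'},u_{i'})$ leaves it, and $q(S)=q(S_i)$. So its capacity is $\rho(S)\le c(S)-c(S_i)\le\slk(S)$.

Now let $S$ be a cut of capacity less than $\tau$. Then $\partial S$ has no edge with $\bar w=\infty$. Every arc leaving $S\cap S_k$ leaves $S$ or $S_k$, so
\[
\bar c(S\cap S_k)-q(S\cap S_k)=\rho(S\cap S_k)\le\rho(S)+\rho(S_k)<\tau.
\]
By (c), $S$ separates no $v_i$ from $u_{i+1}$. The arcs $(v_i,u_i)$ ensure that $v_i\in S$ implies $u_i\in S$. As $u_1\in S$ and $v_k\notin S$, the set $S$ contains exactly an initial segment $u_1,v_1,\dots,u_i$ of these vertices. Hence $S$ is an $a_i$-set with $q(S)=c(S_i)\le\theta_{a_i}+\tau$. By \eqref{eq:rho}, $b(S)\le\rho(S)+q(S)<\theta_{a_i}+2\tau$. Therefore $\delta(S)>\Phi+\lambda j-2\tau>0$.
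\end{proof}

We declare the arcs of removable edges to be buyable in $R$. Lemmas~\ref{lem:cuts} and~\ref{lem:network} give the following.

\begin{corollary}\label{cor:flow}
After buying both arcs of every edge of $F$, the network of every cluster carries a flow of value $\tau$.
\end{corollary}

\section{Buying Arcs for Planar Flows}

We now show how to compete with a cheap planar flow, and then that a cheap planar flow always exists.

\subsection{A bicriteria algorithm}\label{sec:buy}

This subsection concerns an arbitrary network. Our second key insight is:
\begin{enumerate}[resume*=insights]
\item The paths of a planar flow can be numbered so that each arc carries an interval of them. Hence the flow can be assembled by series and parallel composition, while paying for each bought arc only a few times.
\end{enumerate}

\begin{lemma}\label{lem:intervals}
An integral, acyclic, planar flow $f$ of value $Q$ is a sum of source-sink paths $P_0,\dots,P_{Q-1}$ such that, for each arc $a$, the set $\{i: a\in P_i\}$ is a cyclic interval of $\mathbb Z_Q$.
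\end{lemma}
\begin{proof}
Embed the support of $f$ in the plane. Since $f$ is acyclic, the support is connected and $f(a)\le Q$ for every arc. Modulo $Q$, the flow is a circulation, so Proposition~\ref{prop:dual} gives face labels in $\mathbb Z_Q$. If $\psi$ is the label on the right of $a$, let $I(a)=\{\psi+1,\dots,\psi+f(a)\}\subseteq\mathbb Z_Q$. Let $P_i=\{a:i\in I(a)\}$.

Walk counterclockwise around a vertex. The label rises by $f(a)$ across each outgoing arc and falls by $f(a)$ across each incoming arc. This traces a closed walk on the cycle $\mathbb Z_Q$, with winding number $1$ at the source, $-1$ at the sink, and $0$ elsewhere. The walk takes the step from $i-1$ to $i$ forward once for each outgoing arc in $P_i$, and backward once for each incoming arc in $P_i$. So $P_i$ is a unit flow, and being acyclic it is a path.
\end{proof}

Let the network have at most $m$ vertices and at most $m$ arcs, and let $1\le d\le\log_2m$ be an integer. Put
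\[
r=\lceil m^{1/d}\rceil,\qquad\eta=\frac1{2d},\qquad\alpha=4d\lceil\log_2(2m+1)\rceil,\qquad\beta=8rd.
\]
Algorithm~\ref{alg:route} tries to send $r^h$ units from $x$ to $y$. It receives a positive price $\omega_a$ for each arc. It returns a pair $(X,\omega')$, consisting of a set of arcs to buy and prices $\omega'\ge\omega$. The \textbf{charge} of this pair is $\eta|X|+\|\omega'-\omega\|_1$.

\begin{algorithm}[ht]
\caption{Route}\label{alg:route}
\begin{algorithmic}[1]
\Function{Route}{$h,x,y,\omega$}
\For{each arc $a=(u,v)$}
  \State If $a$ is buyable, create the option $(\{a\},\omega)$ from $u$ to $v$\label{line:buy}
  \If{$\capa(a)\ge r^h$}
    \State Let $\omega'$ be $\omega$ with $\omega_a$ multiplied by $1+\eta r^h/\capa(a)$
    \State Create the option $(\emptyset,\omega')$ from $u$ to $v$\label{line:use}
  \EndIf
\EndFor
\If{$h\ge1$}
  \For{each ordered pair of vertices $u\ne v$}
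    \State Set $\omega^0=\omega$, and for $i=1,\dots,r$ let $(X_i,\omega^i)=$ \Call{Route}{$h-1,u,v,\omega^{i-1}$}
    \State Unless a call returned NULL, create the option $(\bigcup_iX_i,\omega^r)$ from $u$ to $v$\label{line:par}
  \EndFor
\EndIf
\State Find a path of options from $x$ to $y$ of least total charge; if none exists, \Return NULL
\State \Return the union of its arc sets and the coordinatewise maximum of its prices
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:feasible}
Suppose that \textsc{Route}$(h,x,y,\omega)$ returns $(X,\omega')$. Buy $X$, and multiply each remaining finite capacity $\capa(a)$ by $\log_{1+\eta}(\omega'_a/\omega_a)$. Then $r^h$ units can be sent from $x$ to $y$.
\end{lemma}
\begin{proof}
We use induction on $h$, and first check the statement for each option. It is clear for line~\ref{line:buy}. For line~\ref{line:use} it follows from $1+\eta z\ge(1+\eta)^z$ for $z\in[0,1]$. For line~\ref{line:par} we add the $r$ flows, since the logarithms add. The returned pair provides at least the capacities of each option on the path. Every cut between $x$ and $y$ is left by one of these options, and so has capacity at least $r^h$.
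\end{proof}

\begin{theorem}\label{thm:buy}
There is an algorithm \textsc{Buy} that, given a network as above, a number $\varphi>0$ and an integer $k\ge0$, returns at most $\beta k$ buyable arcs in time $m^{O(d)}$. If there is a planar flow of value $\varphi$ and cost at most $k$, then after buying these arcs the maximum flow is at least $\varphi/\alpha$.
\end{theorem}
\begin{proof}
For $k=0$ we return $\emptyset$. Otherwise let $Q=r^d$, so that $m\le Q\le m^2$, and scale the capacities so that $\varphi=2Q$. Let $C=2rdk$. We call \textsc{Route} at level $d$ from the source to the sink, with all prices equal to $C/m$. We return the resulting arc set if the call succeeds with at most $\beta k$ arcs, and $\emptyset$ otherwise. Each call makes at most $rm^2$ recursive calls, and each price is its initial value times at most $Q$ factors. This gives the running time.

Suppose that the planar flow exists, and let $F_0$ be the set of at most $k$ arcs that it needs to buy. Round its values down and regard them as capacities. Every cut retains capacity at least $2Q-m\ge Q$. So there is an integral acyclic flow of value $Q$ below the given one. Let $P_0,\dots,P_{Q-1}$ be its paths from Lemma~\ref{lem:intervals}.

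A \emph{block} is a set of indices $\{ir^h,\dots,(i+1)r^h-1\}$ within $\{0,\dots,Q-1\}$. Let $I$ be a block of size $r^h$, and let $x\ne y$ be vertices that every $P_i$ with $i\in I$ visits in this order. For an arc $a$, let $I_a$ be the set of $i\in I$ for which $a$ lies on $P_i$ between $x$ and $y$. Define $z_a=|I_a|/\capa(a)$ if $a\notin F_0$ and $I_a\neq\emptyset$, and $z_a=0$ otherwise. Then $0\le z_a\le1$. Let $\pi$ be the sum, over $a\in F_0$, of the number of maximal blocks contained in $I_a$. We claim that for all prices $\omega$,
\begin{equation}\label{eq:charge}
\textsc{Route}(h,x,y,\omega)\text{ succeeds, with charge at most }\ \frac{\langle z,\omega\rangle+\pi}{2d-h}.
\end{equation}

We use induction on $h$. Cut the subpaths at the arcs common to all of them. Since the flow is acyclic, this gives a sequence of pieces from $x$ to $y$, and no arc occurs in two pieces. Each piece is either a common arc, or a gap between two vertices $u\ne v$ that contains no common arc. Both $z$ and $\pi$ are sums over the pieces. The returned charge is at most the total charge of any path of options. So it suffices to find, for each piece, an option that satisfies the bound with that piece's $z$ and $\pi$.

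A common arc in $F_0$ has an option of charge $\eta$ by line~\ref{line:buy}. Any other common arc has capacity at least $r^h$, and an option of charge $\eta z_a\omega_a$ by line~\ref{line:use}. Both suffice, as $\eta\le1/(2d-h)$.

Gaps occur only when $h\ge1$. For a gap, split $I$ into its $r$ sub-blocks, and let $z^i,\pi^i$ be their quantities between $u$ and $v$. These sum to the $z$ and $\pi$ of the gap, where for $\pi$ we use that no arc of the gap has $I_a=I$. Let $\chi$ be the charge of the option in line~\ref{line:par}. By induction,
\[
(2d-h+1)\chi\le\sum_{i=1}^r\bigl(\langle z^i,\omega^{i-1}\rangle+\pi^i\bigr)\le\langle z,\omega^r\rangle+\pi\le\langle z,\omega\rangle+\pi+\chi.
\]
The last step uses $z\le1$ and $\|\omega^r-\omega\|_1\le\chi$. This proves \eqref{eq:charge}.

At the top level, $\langle z,\omega\rangle\le C$. A cyclic interval partially covers at most two blocks of each size, so it contains at most $2rd$ maximal blocks. Hence $\pi\le C$, and the returned pair $(X,\omega')$ has charge at most $2C/d$. It follows that $|X|\le4C=\beta k$, and that $\omega'_a/\omega_a\le2m+1$ for every arc. The multipliers in Lemma~\ref{lem:feasible} are thus at most $2d\log_2(2m+1)\le\alpha/2$. Dividing the flow of that lemma by $\alpha/2$ gives a feasible flow of value $2Q/\alpha=\varphi/\alpha$.
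\end{proof}

\subsection{Sharing between clusters}\label{sec:share}

We return to the setting of Section~\ref{sec:clusters}. Running \textsc{Buy} on each cluster separately could be too expensive, because every cluster might use most of $F$. Our third key insight is:
\begin{enumerate}[resume*=insights]
\item When the flows of two clusters run into each other, both can stop there, and one of the two clusters still improves. In a planar graph, few pairs of flows meet in this way.
\end{enumerate}

Write $R_t$, $x_t$ and $y_t$ for the network, source and sink of cluster $t$. The sources are distinct, since the demand edges form a matching in $D$ and each oriented edge belongs to at most one cluster.

For $t\ne t'$ we define a network $R_{tt'}$ with two copies $u^1,u^2$ of each vertex $u\in U$. Its source is $x_t^1$ and its sink is $x_{t'}^2$. Each arc $(u,v)$ of $R_t$ gives the arcs $(u^1,v^1)$ and $(u^1,v^2)$. Each arc $(u,v)$ of $R_{t'}$ gives the reversed arcs $(v^2,u^2)$ and $(v^1,u^2)$. Each copy has the capacity of its original, and is buyable if the original is.

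Fix $0<\gamma\le\tau/2$. From now on we may freeze further edges, while keeping the clusters and their networks unchanged. A cluster is \textbf{live} if one of its sets is still admissible and has slack less than $\gamma$.

\begin{lemma}\label{lem:kill}
Suppose that after buying a set $X$ of arcs, $R_t$ has maximum flow at least $4\gamma$. Once the edges underlying $X$ are frozen, $t$ is not live. If the same hypothesis holds for $R_{tt'}$, then after freezing, at least one of $t,t'$ is not live.
\end{lemma}
\begin{proof}
A set showing that $t$ is live is a cut of $R_t$ that no arc of $X$ leaves. Its capacity is less than $\gamma$ by Lemma~\ref{lem:network}. This proves the first claim.

Suppose that $A$ and $B$ show that $t$ and $t'$ are live. By Lemma~\ref{lem:clusters}, the disjoint sets $A'=A\setminus B$ and $B'=B\setminus A$ lie in clusters $t$ and $t'$, and their slacks sum to less than $2\gamma$. Neither cuts a frozen edge. Consider the cut
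\[
\{u^1:u\in A'\}\cup\{u^2:u\notin B'\}
\]
of $R_{tt'}$. Because $A'$ and $B'$ are disjoint, every arc leaving it is a copy of an arc of $R_t$ leaving $A'$, or of an arc of $R_{t'}$ leaving $B'$. None of these arcs is in $X$. So the cut has capacity at most $2(\slk(A')+\slk(B'))<4\gamma$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:share}
Given any $K\ge1$ clusters, one of their networks $R_t$ or $R_{tt'}$ has a planar flow of value $\tau/11$ and cost at most $48|F|/K$.
\end{lemma}
\begin{proof}
Scale so that $\tau=1$. By Corollary~\ref{cor:flow}, each $R_t$ has an acyclic unit flow $f_t$ that exceeds capacities only on edges of $F$.

\textbf{Step 1: letting the flows collide.} For an arc $(u,v)$ in the support of $f_t$, let $P_t(u,v)$ be the fraction of the outflow of $f_t$ at $u$ that uses it. Given numbers $\out_t(u)\in[0,1]$, put
\[
\inn_t(v)=\mathbf 1[v=x_t]+\sum_{(u,v)}\out_t(u)P_t(u,v).
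\]
By Brouwer's theorem, we can choose these numbers so that for all $t$ and $v$,
\[
\out_t(v)=\min\Bigl\{1,\ \max\bigl\{0,\ \inn_t(v)-\max_{t'\ne t}\inn_{t'}(v)\bigr\}\Bigr\},
\]
where an empty maximum is $0$. Let $\hat f_t(u,v)=\out_t(u)P_t(u,v)$. Since $\out_t\le\inn_t$, induction along a topological order of $f_t$ gives $\hat f_t\le f_t$ and $\inn_t\le1$. The amount of $\hat f_t$ that stops at $v$ is therefore
\[
\stp_t(v)=\inn_t(v)-\out_t(v)=\min\bigl\{\inn_t(v),\ \max_{t'\ne t}\inn_{t'}(v)\bigr\},
\]
and conservation gives
\begin{equation}\label{eq:mass}
\out_t(y_t)+\sum_v\stp_t(v)=1.
\end{equation}

Assign each vertex $v$ with some positive inflow to an index $t$ maximizing $\inn_t(v)$, with $x_t$ assigned to $t$. Let $Y_t$ be the set of vertices assigned to $t$. These sets are disjoint, and $\out_t(v)>0$ implies $v\in Y_t$. Every vertex of $Y_t$ other than $x_t$ receives flow of $\hat f_t$ from an earlier vertex of $Y_t$, so $Y_t$ is connected in $D$. As $D$ has maximum degree at most $3$, at most four indices have positive inflow at any one vertex.

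\textbf{Step 2: finding a large, cheap collision.} For $t\ne t'$ and $v\in Y_t\cup Y_{t'}$, let
\[
\nu_{tt'}(v)=\min\{\stp_t(v),\stp_{t'}(v)\},\qquad\text{and put}\quad M(t,t')=\sum_{v\in Y_t\cup Y_{t'}}\nu_{tt'}(v).
\]
If $\stp_t(v)>0$, then $\nu_{tt'}(v)=\stp_t(v)$ for some $t'$. Indeed, if $v\notin Y_t$ we take the index to which $v$ is assigned, and otherwise we take $t'\ne t$ with the largest inflow at $v$. Together with the bound of four indices, this gives
\begin{equation}\label{eq:M}
\sum_v\stp_t(v)\le\sum_{t'\ne t}M(t,t')\le3.
\end{equation}
If $M(t,t')>0$, then one of the two flows enters the set of the other, so an edge of $D$ joins $Y_t$ and $Y_{t'}$. The pairs with $M(t,t')>0$ thus form a minor of $D$. By planarity there are at most $3K$ such unordered pairs.

Call $t$ \emph{cheap} if at most $24|F|/K$ edges of $F$ have an end in $Y_t$. At most $K/12$ indices are not cheap. By \eqref{eq:mass}, \eqref{eq:M} and the symmetry of $M$,
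\[
\sum_{t\text{ cheap}}\Bigl(\out_t(y_t)+\sum_{t'\ne t\text{ cheap}}M(t,t')\Bigr)\ge\frac{11K}{12}-\frac{3K}{12}=\frac{2K}3.
\]
At most $7K$ terms are nonzero, so some term is at least $2/21>1/11$.

\textbf{Step 3: extracting the flow.} All arcs used by $\hat f_t$ have their tails in $Y_t$, and no edge is used in both directions. So for cheap $t$, the flow $\hat f_t$ uses at most $24|F|/K$ arcs of edges of $F$. If the large term is $\out_t(y_t)$, we decompose $\hat f_t$ into paths and keep those ending at $y_t$. This flow is planar because $D$ is.

Suppose that the large term is $M(t,t')$. By path decomposition, there are flows $g\le\hat f_t$ from $x_t$ and $g'\le\hat f_{t'}$ from $x_{t'}$, each delivering exactly $\nu_{tt'}(v)$ to every $v\in Y_t\cup Y_{t'}$ and nothing elsewhere. Both stay within $Y_t\cup Y_{t'}$. The sum of $g$ and the reverse of $g'$ is a flow of value $M(t,t')$ from $x_t$ to $x_{t'}$.

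Map $v\in Y_t$ to $v^1$ and $v\in Y_{t'}$ to $v^2$. The arcs of $g$ have tails in $Y_t$, and those of $g'$ have tails in $Y_{t'}$. So this map turns the sum into a flow in $R_{tt'}$ of cost at most $48|F|/K$. Its support is isomorphic to a subgraph of $D$ with some edges doubled, and hence is planar. In both cases we finish by scaling the flow down to value $1/11$.
\end{proof}

The fixed point is used only in this proof, and the algorithm never computes it.

\section{Approximation Algorithms}

\subsection{Metric repair}

Algorithm~\ref{alg:main} is organized into stages, phases and rounds. A round treats one value of $j$. A phase lowers the largest penalized deficit by $\gamma$. A stage lowers the largest deficit by a constant factor. All networks have at most $m=12N$ vertices and arcs, and we define $\alpha=O(d\log n)$ and $\beta=O(dn^{1/d})$ using this $m$.

\begin{algorithm}[ht]
\caption{Planar Repair}\label{alg:main}
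\begin{algorithmic}[1]
\Function{PlanarRepair}{$G,d$}
\State Construct $D$
\While{some admissible set has positive deficit}\Comment{stage}
  \State Let $\Delta$ be the largest deficit; define $J,\lambda,\tau,p$ as in Section~\ref{sec:clusters}; set $\gamma=\tau/(44\alpha)$
  \While{some admissible $S$ has $\delta(S)-p(|S|)>\Delta/2$}\Comment{phase}
    \State Let $\Phi$ be the maximum of $\delta(S)-p(|S|)$ over admissible $S$
    \For{$j=0,\dots,J$}\Comment{round}
      \State Compute the clusters for $\Phi$ and $j$, and their networks
      \While{some cluster is live}
        \For{$k=0,1,2,\dots$}
          \State Run \textsc{Buy} with $\varphi=\tau/11$ and $k$ on all $R_t$ and $R_{tt'}$ with $t,t'$ live
          \State Exit this loop if some output $X$ gives its network a flow of value $4\gamma$
        \EndFor
        \State Freeze the edges underlying one such $X$
      \EndWhile
    \EndFor
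  \EndWhile
\EndWhile
\State \Return \Call{Verifier}{$G$, the edges of $G$ that have a frozen copy}
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every planar graph $G$ and integer $1\le d\le\log_2n$, Algorithm~\ref{alg:main} gives an $O(\sigma d^2n^{1/d}\log^4n)$-approximation for \gmr and for \imr in time $n^{O(d)}$.
\end{theorem}
\begin{proof}
Freezing edges only removes admissible sets, and does not change the deficits of those that remain. So \eqref{eq:Phi} holds throughout each phase.

Consider a round at a moment when $K$ clusters are live. Note that $\varphi/\alpha=4\gamma$. By Lemma~\ref{lem:share} and Theorem~\ref{thm:buy}, the loop over $k$ stops at some $k\le48|F|/K$. We then freeze at most $48\beta|F|/K$ edges, and by Lemma~\ref{lem:kill} the number of live clusters drops. Summing over $K\le N$, a round freezes $O(\beta|F|\log n)$ edges. When it ends, every admissible set has slack at least $\gamma$, since a set of smaller slack was tight at the start of the round and would keep its cluster live.

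After the $J+1$ rounds of a phase, every admissible $S$ therefore satisfies $\delta(S)-p_j(|S|)\le\Phi-\gamma$ for all $0\le j\le J$. Hence $\delta(S)-p(|S|)\le\Phi-\gamma$. In the first phase of a stage $\Phi\le\Delta$, so a stage has at most $1+\Delta/(2\gamma)=O(\alpha\log n)$ phases. When the stage ends, all deficits are at most $\Delta/2+\Delta/4$.

By Lemma~\ref{lem:cuts}, each value of $\Delta$ is the deficit of a broken cycle of $G$. As $(3/4)^3<1/2$, there are at most $3\sigma$ stages. The number of edges that we freeze is thus at most
\[
3\sigma\cdot O(\alpha\log n)\cdot(J+1)\cdot O(\beta|F|\log n)=O(\sigma d^2n^{1/d}\log^4n)\cdot\opt.
\]
These edges are removable, and by Lemma~\ref{lem:cuts} they meet every violated cycle at termination. By Theorem~\ref{thm:cover}, the output is a valid solution.

Every stage freezes a new edge, so there are $O(n)$ stages whatever the weights are. The algorithm therefore makes polynomially many calls to \textsc{Buy}. All other steps, including the computation of $\Delta$ and $\Phi$ and the test for liveness, take polynomially many maximum flow computations.
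\end{proof}

Choosing $d$ to be a large constant, or $d=\lfloor\log_2n\rfloor$, gives the following.

\begin{corollary}
On planar graphs with integer weights at most $W\ge2$, both \gmr and \imr have a polynomial time $O(n^\varepsilon\log W)$-approximation for every fixed $\varepsilon>0$, and an $O(\log^6n\log W)$-approximation in time $n^{O(\log n)}$.
\end{corollary}

\begin{remark}
The proof never uses that each demand edge is parallel to a supply edge. Hence the same bounds hold for length bounded multicut, with a separate bound for each terminal pair, whenever the graph stays planar after an edge is added between each pair.
\end{remark}

\subsection{Length bounded cut}\label{sec:lbcut}

\begin{problem}[\lcut]
Given a graph with positive integer lengths $w$, vertices $s\ne t$ and an integer $\Lambda\ge2$, delete as few edges as possible so that the distance from $s$ to $t$ becomes at least $\Lambda$.
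\end{problem}

If $s$ and $t$ share no face, then adding the edge $st$ may destroy planarity. We handle this case by applying \textsc{Buy} to a covering space of the dual.

\begin{theorem}\label{thm:lbcut}
For every integer $1\le d\le\log_2n$, \lcut on planar graphs has an $O(d^2n^{2/d}\log n\log\Lambda)$-approximation in time $n^{O(d)}$. For unit lengths, the ratio is $O(n^\varepsilon)$ in polynomial time and $O(\log^4n)$ in time $n^{O(\log n)}$.
\end{theorem}
\begin{proof}
Let $F$ be an optimal solution. We try all values of $|F|$, abandon a guess if a step below fails, and keep the best result. We delete edges in steps. Before a step, let $G'$ be the component of $s$ in the remaining graph, embedded in the plane. We may assume that $t\in G'$ and that $\Delta=\Lambda-\dist(s,t)>0$, as otherwise we are done. Replace each edge by two arcs, with reduced lengths $\tilde w(u,v)=w(uv)+\dist(s,u)-\dist(s,v)\ge0$. The reduced length of an $s$-$t$ path is its length minus $\dist(s,t)$.

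\textbf{The network.} The dual of an arc $a$ runs from the face on its right to the face on its left. For a simple $s$-$t$ path $P$, let $\xi_P(a)$ be $1$ if $a$ is on $P$, $-1$ if its reverse is, and $0$ otherwise. Fix one such path $P_0$. The network has a vertex $(f,i)$ for each face $f$ and each integer $|i|\le n$. If the dual of $a$ runs from $f$ to $f'$, we add a buyable arc of capacity $\tilde w(a)$ from $(f,i)$ to $(f',i+\xi_{P_0}(a))$ whenever both vertices exist. This network has size $m=O(n^2)$, so $\alpha=O(d\log n)$ and $\beta=O(dn^{2/d})$. The source and sink will be $(x,0)$ and $(x,1)$ for some face $x$.

For every simple $s$-$t$ path $P$, the difference $\xi_P-\xi_{P_0}$ is a circulation. Let $\psi_P$ be its face labeling from Proposition~\ref{prop:dual}, normalized so that $\psi_P(x)=0$. Call $i+\psi_P(f)$ the \emph{$P$-height} of $(f,i)$. Along a copy of the dual of $a$, it changes by $\xi_P(a)$.

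Suppose that buying $X$ allows a flow of value $g$, and let $P$ avoid the edges underlying $X$. The vertices of $P$-height at most $0$ form a cut. It is left only by copies of the duals of arcs of $P$, at most one for each arc. So $\tilde w(P)\ge g$, and deleting the edges underlying $X$ lowers $\Delta$ by at least $g$.

\textbf{A cheap planar flow.} Let $z(v)$ be the minimum of $\Delta$ and the reduced distance from $s$ to $v$ in $G'-F$. Then $z(s)=0$ and $z(t)=\Delta$. For $\theta\in[0,\Delta)$, let $T_\theta$ be the component of $t$ in the subgraph of $G'$ induced by $\{z>\theta\}$. The set $\{z\le\theta\}$ is connected, and every other component of $\{z>\theta\}$ is adjacent to it. So the complement of $T_\theta$ is connected, and the duals of the arcs entering $T_\theta$ form a simple directed cycle $C_\theta$.

The sets $T_\theta$ decrease with $\theta$. Hence an arc $(u,v)$ enters $T_\theta$ for $\theta$ in a half-open interval contained in $[z(u),z(v))$. This interval has length at most $\tilde w(u,v)$ unless $uv\in F$, and it is empty for at least one of the two arcs of each edge. A shortest $s$-$t$ path has reduced length $0$ and enters every $T_\theta$. So the at most $|F|$ nonempty intervals of edges of $F$ cover $[0,\Delta)$.

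Partition $[0,\Delta)$ from left to right, extending each piece as far as possible within a single interval of an edge of $F$. Each such interval then meets at most two pieces. So some piece $I$, met by $k$ of them, has length at least $k\Delta/(2|F|)$, where $1\le k\le|F|$.

Some arc $e$ enters $T_\theta$ for all $\theta\in I$. Let $x$ be the head of its dual. Choose a simple path $P$ that goes from $s$ to $e$ outside the largest of these sets $T_\theta$, traverses $e$, and continues to $t$ inside the smallest. For each $\theta\in I$, the only edge of $P$ in $\partial T_\theta$ is that of $e$. Follow $C_\theta$ in the network, starting from $(x,0)$. The second coordinate stays within $[-n,n]$, since $P_0$ has fewer than $n$ edges. The $P$-height stays $0$ until the last arc, which leads to $(x,1)$.

Each face has at most one copy of $P$-height $0$. So the union of these paths is isomorphic to a subgraph of the dual with one pendant arc added, and is planar. Integrating the paths over $\theta\in I$ gives a planar flow of value $|I|$ and cost at most $k$.

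\textbf{The algorithm.} In each step we run \textsc{Buy} for all faces $x$ and all $1\le k\le|F|$, with $\varphi=k\Delta/(2|F|)$. Some output allows a flow of value $\varphi/\alpha$, and we delete its edges. This deletes at most $\beta k$ edges and multiplies $\Delta$ by at most $1-k/(2\alpha|F|)$. Before each step $1\le\Delta\le\Lambda$, so the values of $k$ in all steps but the last sum to at most $2\alpha|F|\ln\Lambda$. In total we delete at most $\beta|F|(2\alpha\ln\Lambda+1)$ edges, as claimed. For unit lengths we may assume $\Lambda\le n$.
\end{proof}

\section{Conclusion}

Planarity does not make metric repair easy to solve exactly~\cite{EGT}, but it does allow much better approximations than were known. For polynomially bounded integer weights, we obtained ratio $O(n^\varepsilon)$ in polynomial time and a polylogarithmic ratio in quasi-polynomial time, with no dependence on $L$ or $\kappa$. For planar graphs, this answers the question of~\cite{FGRSV} about reducing the dependence on $\kappa$.

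Three questions remain. First, the factor $\sigma$ can be large when the weights are exponential in $n$, and we do not know whether it is needed. Second, \textsc{Buy} is the only step that takes more than polynomial time, so a polynomial time version with polylogarithmic $\alpha$ and $\beta$ would carry over to both problems. Third, our proofs rely on planar duality, and it would be interesting to extend the results to all graphs that exclude a fixed minor.

\end{document}
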